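\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,float,geometry,cite,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{\Large The Complexity of Exponential Domination in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
In exponential domination, introduced by Dankelmann et al.~[Domination with exponential decay, Discrete Math. 309 (2009) 5877-5883], every chosen vertex sends the weight $2^{1-d}$ to the vertices at distance $d$, and every vertex has to collect a total weight of at least $1$. The smallest possible number of chosen vertices in a graph $G$ is denoted by $\gamma_e(G)$ if the chosen vertices block each other, and by $\gamma_e^*(G)$ in the porous version, where they do not. Dankelmann et al.~asked whether $\gamma_e$ can be computed in polynomial time for trees. Bessy, Ochem, and Rautenbach gave such an algorithm for subcubic trees, and asked whether it extends to all trees, or at least to the porous version on subcubic trees.

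We show that all these questions have a negative answer unless ${\rm P}={\rm NP}$. Deciding $\gamma_e(T)\leq K$ is NP-complete for trees $T$ of maximum degree at most $4$. Deciding $\gamma_e^*(T)\leq K$ is NP-complete for subcubic trees $T$. On the other hand, for arbitrary trees of order $n$, both parameters can be approximated within a factor of $1+\epsilon$ in time $2^{O(1/\epsilon)}n^{O(1)}$.
\end{abstract}

{\small
\begin{tabular}{lp{11.5cm}}
\textbf{Keywords:} & exponential domination, porous exponential domination, tree, NP-completeness, approximation scheme\\
\textbf{MSC2010:} & 05C69, 05C85, 68Q17
\end{tabular}
}

\section{Introduction}

All graphs in this paper are finite, simple, and undirected.

The domination number of a tree can be computed in linear time \cite{cgh}, and many of its variants yield to dynamic programming on trees, because little information has to be passed along each edge. In {\it exponential domination}, proposed by Dankelmann et al.~\cite{ddems} as a model for information that loses impact as it spreads, the influence of a vertex halves with every step but never vanishes. The information passed along an edge is then a number that may have linearly many binary digits. We show that these digits make the problem hard even for trees.

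We begin with the definitions. The order of a graph $G$ is $n(G)$, and $d_G(u)$ is the degree of a vertex $u$. A graph is {\it subcubic} if its maximum degree is at most $3$. If $T$ is a rooted tree, then $T_u$ is the subtree formed by $u$ and its descendants, and $T$ is {\it binary} if no vertex has more than two children. We write $[m]=\{1,\ldots,m\}$. A {\it dyadic} number is an integer multiple of a power of $\frac12$.

Let $S\subseteq V(G)$. For $u\in V(G)\setminus S$ and $v\in S$, let $\dist_{(G,S)}(u,v)$ be the distance between $u$ and $v$ in $G-(S\setminus\{v\})$, which may be infinite. The {\it weight} of $u$ is
$$w_{(G,S)}(u)=\sum_{v\in S}2^{1-\dist_{(G,S)}(u,v)},$$
and the vertices in $S$ have weight $2$. The {\it porous weight} of any vertex $u$ is
$$w^*_{(G,S)}(u)=\sum_{v\in S}2^{1-\dist_G(u,v)}.$$
The set $S$ is an {\it exponential dominating set} if all weights are at least $1$, and a {\it porous exponential dominating set} if all porous weights are at least $1$. The minimum orders of such sets are the {\it exponential domination number} $\gamma_e(G)$ and the {\it porous exponential domination number} $\gamma_e^*(G)$, respectively.

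Most of the work on these parameters concerns bounds, see for instance \cite{bor2,dy,ddems,hjr}. Dankelmann et al.~\cite{ddems} asked whether $\gamma_e(T)$ can be computed in polynomial time for a given tree $T$. The closest earlier result is the following.

\begin{theorem}[Bessy, Ochem, and Rautenbach \cite{bor}]\label{theorembor}
The exponential domination number can be computed in polynomial time for subcubic trees, and computing it is APX-hard for subcubic graphs.
\end{theorem}
Bessy et al.~close \cite{bor} by asking whether their algorithm extends to all trees, or at least to $\gamma_e^*$ on subcubic trees. Henning, J\"ager, and Rautenbach \cite{hjr} repeat both problems. They consider a hardness result for general trees plausible, and point out that no complexity result at all was known for $\gamma_e^*$. The question of Dankelmann et al.~was recalled recently by Allagan, Pereyra, and Massey \cite{apm}, who study a related parameter.

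Our first two results settle these problems.

\begin{theorem}\label{theoremnp}
It is NP-complete to decide, for a given tree $T$ of maximum degree at most $4$ and a given integer $K$, whether $\gamma_e(T)\leq K$.
\end{theorem}

\begin{theorem}\label{theoremporous}
It is NP-complete to decide, for a given subcubic tree $T$ and a given integer $K$, whether $\gamma_e^*(T)\leq K$.
\end{theorem}
Theorems \ref{theorembor} and \ref{theoremnp} determine the complexity of $\gamma_e$ on trees for every bound on the maximum degree. In Theorem \ref{theoremporous}, lowering the degree bound would leave only paths. Note that, on subcubic trees, it is precisely the blocking that makes the problem tractable.

Our reductions depend on exponentially small differences between weights. The next result shows that ignoring such differences costs very little.

\begin{theorem}\label{theoremptas}
Given a tree $T$ of order $n$ and a rational $\epsilon$ with $0<\epsilon\leq 1$, one can find an exponential dominating set of order at most $(1+\epsilon)\gamma_e(T)$, and a porous exponential dominating set of order at most $(1+\epsilon)\gamma_e^*(T)$, in time $2^{O(1/\epsilon)}n^{O(1)}$.
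\end{theorem}
The choices $\epsilon=1/\lceil\log_2(n+1)\rceil$ and $\epsilon=1/(K+1)$ give the following.

\begin{corollary}\label{corollaryfpt}
For trees $T$ of order $n$, both $\gamma_e(T)$ and $\gamma_e^*(T)$ can be approximated within a factor of $1+O(1/\log n)$ in polynomial time, and both $\gamma_e(T)\leq K$ and $\gamma_e^*(T)\leq K$ can be decided in time $2^{O(K)}n^{O(1)}$.
\end{corollary}
Since $\epsilon=1/(n+1)$ yields exact solutions, Theorems \ref{theoremnp} and \ref{theoremporous} exclude a polynomial dependence on $1/\epsilon$ in Theorem \ref{theoremptas}, unless ${\rm P}={\rm NP}$.

Section \ref{secproofs} contains the proofs, and Section \ref{secopen} lists some remaining questions.

\section{Proofs of the results}\label{secproofs}

Weights and porous weights in a tree of order $n$ are dyadic numbers with $O(n)$ binary digits. Hence both decision problems are in NP.

Both reductions start from {\sc Subset Sum}, which is NP-complete \cite{gj}: given positive integers $\sigma_1,\ldots,\sigma_m$, and $\tau$, is there a set $I\subseteq[m]$ with $\sum_{i\in I}\sigma_i=\tau$? By adding copies of $\tau+1$ to the list, we may assume that $m$ exceeds any fixed constant, and that all given numbers are less than $2^m$. In the reductions, asymptotic notation refers to $m\to\infty$ and is uniform over all instances and all sets considered. Let
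$$b=m^3,\qquad D=3b,\qquad \theta=2^{-2b},\qquad d_i=b+10mi\quad\mbox{for $i\in[m]$}.$$

Each of our trees contains a path $p_{-D}\ldots p_D$, called the {\it spine}. For every {\it side} $\alpha\in\{-1,1\}$ and every $i\in[m]$, there is a gadget $(\alpha,i)$ at $p_{\alpha d_i}$, which has two intended states. Changing its state increases the weight that it sends towards the middle of the spine by a constant, and decreases the weight that it sends towards the nearer end by a tiny amount that we can prescribe. Due to the different distances, the two effects have almost the same size when they arrive at the two ends. There, two nearly tight constraints force both sides to make the same choices, and these choices to solve {\sc Subset Sum}.

We first isolate the arithmetic. Let $\kappa\in[\frac12,7]$ be a dyadic number, specified in each reduction, and let $M_i=\kappa2^{-d_i}$. A {\it selection} is a pair $I=(I_{-1},I_1)$ of subsets of $[m]$. We abbreviate the selection $(\emptyset,\emptyset)$ by $\emptyset$. For a side $\alpha$, let
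$$f_\alpha(I)=\sum_{i\in I_{-\alpha}}M_i-\sum_{i\in I_\alpha}(M_i+\alpha\sigma_i\theta)+\alpha\tau\theta.$$
Clearly, $f_\alpha(I)=o(1)$.

\begin{lemma}\label{lemmaarith}
If the instance of {\sc Subset Sum} has a solution, then $f_{-1}(I)=f_1(I)=0$ for some selection $I$. Otherwise, every selection $I$ satisfies $f_\alpha(I)\leq-\theta$ for some side $\alpha$.
\end{lemma}
{\it Proof:} If $I_{-1}=I_1$, then $f_\alpha(I)=\alpha\theta\big(\tau-\sum_{i\in I_1}\sigma_i\big)$. This proves the first statement, and the second one for such selections. Otherwise, let $j$ be the smallest element of the symmetric difference of $I_{-1}$ and $I_1$, say $j\in I_\alpha$. Then
$$f_\alpha(I)\leq-M_j+\sum_{i>j}M_i+m2^m\theta\leq-2^{-b-10m^2-2}+m2^m\theta\leq-\theta.\quad\Box$$

\medskip

\noindent For Theorem \ref{theoremnp}, we need trees that emit a prescribed weight. Given a set $S$, the {\it value} of a rooted tree $R$ is the weight of its root with respect to $R$ and $S\cap V(R)$. The value is $2$ if the root is in $S$, and otherwise it is half the sum of the values of the subtrees rooted in the children of the root. Hence {\it the value of a binary tree is at most $2$}, which is a special case of \cite[Lemma 1]{bor}.

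For every dyadic $x\in[\frac12,2]$, we define a binary tree $B(x)$.
\begin{itemize}
\item $B(2)$ consists of a root and one child.
\item If $\frac12\leq x\leq1$, then the root has one child, which is the root of a copy of $B(2x)$.
\item If $1<x<\frac32$, then the root has two children, which are the roots of copies of $B(1)$ and $B(2x-1)$.
\item If $\frac32\leq x<2$, then the root has two children, which are the roots of copies of $B(2)$ and $B(2x-2)$.
\end{itemize}
If $x$ is a multiple of $2^{-h}$, then $B(x)$ has order $O(h+1)$. Let $F$ consist of a root with two children that are the roots of copies of $B(2)$. In these trees, we call the parent of a leaf a {\it stem}, and a leaf together with its stem a {\it pair}. A stem has only one child.

The following facts are immediate by induction. If $S$ meets $B(x)$ in exactly the stems, then $B(x)$ has value $x$. If $S$ meets $B(x)$ in one vertex of each pair and nothing else, then the value is at most $x$. Every vertex of $B(x)$ other than the root is a leaf or the root of a subtree $B(x')$ with $x'\geq1$. Finally, $F$ has value $2$ if $S$ contains its stems.

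\medskip

\noindent {\it Proof of Theorem \ref{theoremnp}:} Let $\kappa=\frac34$ and $\eta_{\alpha,i}=2^{-d_i-1}(M_i+\alpha\sigma_i\theta)$, so $0<\eta_{\alpha,i}=O(2^{-2b})$. When considering a fixed pair of indices $(\alpha,i)$, we write $\eta=\eta_{\alpha,i}$ and $q_k=p_{\alpha(d_i+k)}$. The tree $T$ arises from the spine by attaching the following rooted trees, each by an edge to its root. The numbers $\xi_\alpha$ are specified below.
\begin{center}
\begin{tabular}{l|l}
spine vertex & attached trees\\ \hline
$q_0$ & $F$, and a copy of $B(2)$ called the {\it hook}\\
$q_1$ & $B(1-2\eta)$\\
$q_2$, $q_3$, and $p_{\alpha(D-1)}$ & one copy of $F$ each\\
$p_{\alpha D}$ & $B(\xi_\alpha)$, and a single vertex $z_\alpha$\\
all others & two copies of $F$ each
\end{tabular}
\end{center}
The maximum degree of $T$ is $4$. The {\it gadget} $(\alpha,i)$ consists of $q_0,\ldots,q_3$ and the trees attached to them. Let ${\cal P}$ be the set of the pairs of all attached copies of $F$ and $B(x)$ other than the hooks, and let $K=|{\cal P}|+2m$.

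For $S\subseteq V(T)$, let $a_j(S)$ be half the sum of the values of the trees attached to $p_j$. Note that $a_j(S)\leq2$. If $S$ avoids the spine, then
\begin{equation}\label{espine}
w_{(T,S)}(p_k)=\sum_ja_j(S)2^{-|j-k|}.
\end{equation}
For a selection $I$, let $S(I)$ consist of the stems of all pairs in ${\cal P}$ and one more vertex of each gadget $(\alpha,i)$. This vertex is the root of the hook if $i\in I_\alpha$, and the root of $B(1-2\eta)$ otherwise. Thus $|S(I)|=K$. At $q_0,q_1,q_2,q_3$, the numbers $a_j(S(I))$ are
\begin{equation}\label{estates}
\textstyle 2,\ \frac12-\eta,\ 1,\ 1\quad\mbox{if $i\in I_\alpha$},\qquad\mbox{and}\qquad 1,\ 1,\ 1,\ 1\quad\mbox{if $i\notin I_\alpha$}.
\end{equation}
Let $\Lambda_\alpha(I)=\sum_{|j|<D}a_j(S(I))2^{\alpha j}$, which does not depend on $\xi_{-1}$ and $\xi_1$. By (\ref{estates}), adding $i$ to $I_\alpha$ changes $\Lambda_\alpha$ by
$$\textstyle 2^{d_i}-\left(\frac12+\eta\right)2^{d_i+1}=-(M_i+\alpha\sigma_i\theta),$$
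and it changes $\Lambda_{-\alpha}$ by
$$\textstyle 2^{-d_i}-\left(\frac12+\eta\right)2^{-d_i-1}=M_i+O(2^{-3b}).$$
Therefore,
\begin{equation}\label{eload}
\Lambda_\alpha(I)-\Lambda_\alpha(\emptyset)=f_\alpha(I)-\alpha\tau\theta+o(\theta).
\end{equation}
We define $\xi_\alpha$ by
$$\textstyle\frac12\xi_\alpha+2^{-D}\left(\Lambda_\alpha(\emptyset)-\alpha\tau\theta-\frac12\theta\right)=2.$$
Since $2^{-D}\Lambda_\alpha(\emptyset)=\frac12+\sum_{k\geq2}2\cdot2^{-k}-o(1)=\frac32-o(1)$, we have $\xi_\alpha=1+o(1)$. All $\xi_\alpha$ and $\eta_{\alpha,i}$ are multiples of $2^{-O(b)}$. Hence $T$ is well defined and can be constructed in polynomial time. The tree $B(\xi_{-\alpha})$ contributes $O(2^{-2D})=2^{-D}o(\theta)$ to the weight of $p_{\alpha D}$, so (\ref{espine}) and (\ref{eload}) imply
\begin{equation}\label{eend}
\textstyle w_{(T,S(I))}(p_{\alpha D})=2+2^{-D}\left(f_\alpha(I)+\frac12\theta+o(\theta)\right).
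\end{equation}

First, suppose that the instance has a solution, and let $I$ satisfy $f_{-1}(I)=f_1(I)=0$. We check that $S(I)$ is an exponential dominating set. Every spine vertex receives weight at least $1$ from the copies of $F$ alone. The root of an attached tree $B(x)$ with $x<1$ is in $S(I)$, or it receives at least $\frac12$ from its descendants and at least $\frac12$ via the spine. All other vertices of the attached trees, apart from the hooks and the $z_\alpha$, receive enough weight from the stems of their own tree. If a hook does not meet $S(I)$, then, since the other gadgets and the ends of the spine are at distance at least $9m$, the corresponding vertex $q_0$ has weight
$$\textstyle 1+\frac12+\frac14+\frac18+\frac{4}{16}+\frac42-o(1)=\frac{33}{8}-o(1)\geq4.$$
Here, the last two fractions account for the spine beyond $q_3$ and for the spine on the other side of $q_0$. So both vertices of the hook have weight at least $1$. Finally, $z_\alpha$ has half the weight of $p_{\alpha D}$, which is at least $1$ by (\ref{eend}). Hence $\gamma_e(T)\leq K$.

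Conversely, let $S$ be an exponential dominating set of $T$ with $|S|\leq K$.

\begin{claim}\label{claimcount}
The set $S$ consists of one vertex of each pair in ${\cal P}$ and one additional vertex of each gadget.
\end{claim}
{\it Proof of Claim \ref{claimcount}:} If a spine edge is removed, then each of its two ends has weight at most $4$ within its own component. This follows by induction along the spine from $a_j(S)\leq2$ and $2+\frac42=4$.

Next, let $v$ be a vertex of an attached tree $R$, and let $v^-$ be its parent or, if $v$ is the root, its neighbor on the spine. The weight of $v^-$ in $T-V(R_v)$ is at most $5$. Indeed, it is $2$ if $v^-\in S$. Otherwise, it is at most $1+2+2$ if $v^-$ is on the spine, and, by induction, at most $1+\frac52$ if it is not.

Suppose that $S$ misses a pair in ${\cal P}$. The parent $v$ of its stem is not on the spine, and has at most one further child. So the weight of $v$ is at most $1+\frac52<4$. The leaf of the pair has a quarter of this weight, which is a contradiction.

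Now suppose that $S$ meets some gadget in one vertex of each of its pairs in ${\cal P}$ and nothing else. Then the weight of $q_0$ is at most
$$\textstyle 1+\frac12\left(\frac12-\eta\right)+\frac14+\frac18+\frac4{16}+\frac42<\frac{31}{8}<4,$$
and the leaf of the hook has weight less than $1$, which is a contradiction. Since $|S|\leq K$, the claim follows. $\Box$

\medskip

\noindent Define a selection $I$ by letting $i\in I_\alpha$ if and only if the additional vertex of the gadget $(\alpha,i)$ lies outside of its tree $B(1-2\eta)$. By Claim \ref{claimcount} and the bounds on the values,
\begin{equation}\label{ecompare}
a_j(S)\leq a_j(S(I))\quad\mbox{for every $j$.}
\end{equation}
Moreover, $z_\alpha\notin S$, which implies $w_{(T,S)}(p_{\alpha D})\geq2$ for both sides.

Suppose that $S$ contains a spine vertex. By Claim \ref{claimcount}, it is a vertex $q_k$ of some gadget $(\alpha,i)$, and so $i\in I_\alpha$. For this side $\alpha$, choose $q_k$ as close to $p_{\alpha D}$ as possible. Let $T'$ be the component of $T-q_kq_{k+1}$ that contains $q_k$. With respect to $S$, the weight of $q_k$ in $T'$ is $2$. With respect to $S(I)$, it follows from (\ref{estates}) that this weight is, up to an error of $o(1)$,
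$$\textstyle 4,\quad\frac52,\quad\frac94,\quad\frac{17}{8}\qquad\mbox{for $k=0,1,2,3$, respectively.}$$
Together with (\ref{ecompare}) and (\ref{eend}), we obtain
$$\textstyle w_{(T,S)}(p_{\alpha D})\leq w_{(T,S(I))}(p_{\alpha D})-\left(\frac18-o(1)\right)2^{-D}<2,$$
which is a contradiction.

Hence $S$ avoids the spine. Now (\ref{espine}) and (\ref{ecompare}) give $w_{(T,S(I))}(p_{\alpha D})\geq2$ for both sides. By (\ref{eend}), we have $f_\alpha(I)>-\theta$ for both sides, and, by Lemma \ref{lemmaarith}, the instance has a solution. $\Box$

\medskip

\noindent The above proof uses blocking twice: to keep $S$ off the spine, and to adjust the effect of a gadget by $\eta$. The porous version requires different gadgets, and it is convenient to describe them in terms of charges.

Let $T$ be a subcubic tree, and let $S\subseteq V(T)$. The {\it charge} $\chi(u)$ of a vertex $u$ is $d_T(u)-3$ if $u\notin S$, and $d_T(u)-3+4$ if $u\in S$. We regard the summands $d_T(u)-3$ and $4$ as separate contributions whenever this is useful. The {\it potential} of a set $X\subseteq V(T)$ at a vertex $v$ is
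$$\varphi_X(v)=\sum_{u\in X}\chi(u)2^{-\dist_T(u,v)},$$
and $\varphi=\varphi_{V(T)}$. The identity in the next lemma is due to Henning et al.~\cite{hjr}, who use it to solve the fractional relaxation of the problem on subcubic trees.

\begin{lemma}\label{lemmapot}
Every vertex $v$ of a subcubic tree $T$ satisfies
\begin{equation}\label{eidentity}
\sum_{u\in V(T)}(3-d_T(u))2^{-\dist_T(u,v)}=3.
\end{equation}
A set $S$ is a porous exponential dominating set of $T$ if and only if $\varphi(v)\geq-1$ for every vertex $v$ of degree at most $2$.
\end{lemma}
{\it Proof:} Root $T$ in $v$. The edge between a vertex $u\neq v$ and its parent contributes $3\cdot2^{-\dist_T(u,v)}$ to $\sum_ud_T(u)2^{-\dist_T(u,v)}$, which proves (\ref{eidentity}). It follows that $\varphi(v)=2w^*_{(T,S)}(v)-3$, so $w^*_{(T,S)}(v)\geq1$ is equivalent to $\varphi(v)\geq-1$.

If $v$ has degree $3$, then $w^*_{(T,S)}(v)$ is at least the average porous weight of its neighbors, because $2+\frac12+\frac12=3$. So, if $v$ has minimum porous weight, then so do its neighbors. As $T$ is connected, the minimum is attained at a vertex of degree at most $2$. $\Box$

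\medskip

\noindent {\it Proof of Theorem \ref{theoremporous}:} Let $\delta=8\cdot2^{-m}$, $\kappa=6+63\delta$, and $r=\lceil5\log_2m\rceil$. Use binary expansions to write
$$\eta_{\alpha,i}:=2^{-d_i}(M_i+\alpha\sigma_i\theta)=\sum_{k\in J_{\alpha,i}}8\cdot2^{-k},$$
where $J_{\alpha,i}$ is a set of integers between $2b$ and $O(b)$.

To attach a {\it fan} to a vertex $y$ means to join $y$ to the root of a new binary tree whose leaves, called {\it tips}, have prescribed distances from $y$, and in which all vertices with two children are within distance $O(\log m)$ of $y$. We only need fans with $O(b)$ tips at distances between $m-3$ and $O(b)$. They are obtained from binary trees of depth $O(\log m)$ by extending the leaves with paths.

We first build a subcubic tree, the {\it core}, and declare some of its vertices {\it thin}. Start with the spine. For each $(\alpha,i)$, write $c=p_{\alpha d_i}$, $x_k=p_{\alpha(d_i-k)}$, and $o_k=p_{\alpha(d_i+k)}$, and proceed as follows, see Figure \ref{figgadget}.
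\begin{itemize}
\item Add a path $cy_1y_2y_3$ with three new vertices, a new neighbor $x'$ of $x_1$, and a new neighbor $y'$ of $y_1$.
\item Attach to $x_3$ a fan with a single tip $g_x$ at distance $m$ from $c$.
\item Attach to $y_3$ a fan with a tip $g_y$ at distance $m$ from $c$, and one further tip at distance $k$ from $c$ for every $k\in J_{\alpha,i}$.
\item The tips of these two fans are called {\it gates}. The gates and the vertices $x'$, $y'$, $x_2$, $y_2$, $o_2$, and $o_{m-5}$ are thin.
\end{itemize}
Furthermore, attach to $z_\alpha:=p_{\alpha D}$ a fan with one tip at distance $k$ from $z_\alpha$ for every $k$ in a set $J_\alpha$ of integers between $b$ and $O(b)$, which is specified below. These tips are called {\it sources}. The sources, their neighbors, and the vertices $z_\alpha$ are thin.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.95,
 f/.style={circle,draw,fill=black,inner sep=1.7pt},
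 t/.style={circle,draw,fill=white,inner sep=2pt}]
\draw (-2,0)--(3,0) (1,0)--(1,1) (0,0)--(0,-3) (0,-1)--(1,-1);
\draw[dashed] (-5,0)--(-2,0) (3,0)--(5,0) (3,0)--(3,-2)
 (0,-3)--(2,-3) (1,-3)--(1.6,-3.6)--(5,-3.6) (2.5,-3.6)--(3,-4.1)--(5.7,-4.1);
\node[t,label=above:{$o_{m-5}$}] at (-4,0) {};
\node[t,label=above:{$o_2$}] at (-2,0) {};
\node[f,label=above:{$o_1$}] at (-1,0) {};
\node[f,label=above:{$c$}] at (0,0) {};
\node[f,label=below:{$x_1$}] at (1,0) {};
\node[t,label=right:{$x'$}] at (1,1) {};
\node[t,label=above:{$x_2$}] at (2,0) {};
\node[f,label=above:{$x_3$}] at (3,0) {};
\node[t,label=right:{$g_x$}] at (3,-2) {};
\node[f,label=left:{$y_1$}] at (0,-1) {};
\node[t,label=right:{$y'$}] at (1,-1) {};
\node[t,label=left:{$y_2$}] at (0,-2) {};
\node[f,label=left:{$y_3$}] at (0,-3) {};
\node[t,label=right:{$g_y$}] at (2,-3) {};
\node[t] at (5,-3.6) {};
\node[t] at (5.7,-4.1) {};
\node[left] at (-5,0) {to $z_\alpha$};
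\node[right] at (5,0) {to $z_{-\alpha}$};
\end{tikzpicture}
\end{center}
\caption{The core near $c=p_{\alpha d_i}$. White vertices are thin, and dashed lines are paths.}\label{figgadget}
\end{figure}

\noindent The tree $T$ arises from the core by raising the degree of every vertex that is not thin to $3$. For every missing edge, we join the vertex to the root of a new complete binary tree of depth $2r$, and we extend every leaf $t$ of this tree to a path $ts\ell$, called a {\it leg}. The order of $T$ is polynomial in $m$, and the vertices of degree at most $2$ in $T$ are the thin vertices and the vertices of the legs.

A {\it cell} is a ball of radius $r$ in $T$ whose center is one of the vertices $c$, a gate, or a source. The cells around the vertices $c$ are called {\it switches} and have {\it quota} $2$. All other cells have quota $1$. The cells are disjoint, and they have distance more than $r$ from the legs. Their number $N$ is $O(m^4)$, so $N2^{-r}=o(1)$. Let $K$ be the number of legs plus the sum of all quotas. The {\it gadget} $(\alpha,i)$ is the union of its switch, the cells of its gates, and $\{o_{m-5}\}$.

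A set $S$ is {\it regular} if it consists of the middle vertex of every leg and of as many vertices of each cell as its quota. For a regular set, a leg has potential $-1+\frac32-\frac24=0$ at its vertex $t$, and hence at every vertex outside of the leg. Outside of the legs, only $O(N)$ vertices have non-zero charge. Each of them lies in a cell, or is some $o_{m-5}$ or some $z_\alpha$.

Let $g$ be a gate, and let $gg_1g_2$ be a path in the core. There is a number $\beta(g)$ such that the cell of $g$ has potential $\beta(g)2^{-k}$ at every core vertex outside of the cell at distance $k$ from $g$. We call $g$ {\it low} if $S$ meets its cell in exactly $g_1$, and {\it high} if $S$ meets it in exactly $g_2$. Then $\beta(g)=6$ and $\beta(g)=14$, respectively. If $S$ meets the cell in exactly one of the other two vertices within distance $2$ of $g$, then $\beta(g)=2$. Similarly, if $S$ meets the cell of a source in exactly the neighbor of the source, then the corresponding factor is $4$, and if $S$ meets it in exactly the source, then the factor is $0$.

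The summands $d_T(u)-3$ of the five thin vertices of a switch together produce the potential
\begin{equation}\label{enegative}
\textstyle-\frac52\ \mbox{ at $x'$ and $y'$},\qquad-\frac74\ \mbox{ at $x_2$ and $y_2$},\qquad-\frac{11}{8}\ \mbox{ at $o_2$}.
\end{equation}

\begin{claim}\label{claimlocal}
Let $S$ be regular, and suppose that $S$ meets some switch in $c$ and one of $o_1$, $x_1$, and $y_1$. Then the following statements hold, also with the roles of $x$ and $y$ exchanged.
\begin{enumerate}[(a)]
\item $\varphi(x_2)\geq-1$ and, if $o_1\notin S$, then $\varphi(o_2)\geq-1$ and $\varphi(o_{m-5})\geq-1$.
\item If a gate $g$ of the fan at $x_3$ is high, then $\varphi(g)\geq-1$ if and only if $x_1\in S$.
\item If $x_1\notin S$, then $\varphi(x')=-1+\left(\beta(g_x)+\frac14\beta(g_y)-8+o(1)\right)2^{-m}$.
\end{enumerate}
\end{claim}
{\it Proof of Claim \ref{claimlocal}:} We ignore the legs, whose potentials vanish. By (\ref{enegative}), the potential of the switch at $x_2$ is $\frac54$ if $x_1\in S$, and $-\frac14$ otherwise. Its potential at $o_2$ is $\frac18$ if $o_1\notin S$, and its potential at $x'$ is $-1$ if $x_1\notin S$.

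(a) The charges outside of the switch contribute $o(1)$ at $x_2$ and $o_2$. If $o_1\notin S$, then the switch has potential $\frac18\cdot2^{7-m}=16\cdot2^{-m}$ at $o_{m-5}$. This vertex has charge $-1$, and all remaining charges are at distance at least $2m-O(\log m)$ from it. So $\varphi(o_{m-5})=-1+(16+o(1))2^{-m}$.

(b) Let $k=\dist_T(c,g)$. The cell of $g$ has potential $-2+1=-1$ at $g$. The switch has potential $5\cdot2^{-k}$ at $g$ if $x_1\in S$, and $-2^{-k}$ otherwise. Every other charged vertex $u$ has distance at least $m-O(\log m)$ from $c$, and the paths from $c$ to $u$ and to $g$ share only $O(\log m)$ edges. Hence $\dist_T(u,g)\geq k+m-O(\log m)$, and all these vertices together contribute $o(2^{-k})$.

(c) The distances from $x'$ to $g_x$, $g_y$, and $o_{m-5}$ are $m$, $m+2$, and $m-3$. All charges outside of the switch, the cells of $g_x$ and $g_y$, and $\{o_{m-5}\}$ are at distance at least $2m$ from $x'$, and contribute $o(2^{-m})$.

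The same arguments apply with $x$ and $y$ exchanged. $\Box$

\medskip

\noindent For a selection $I$, let $S(I)$ be the regular set that contains the neighbors of all sources, and meets the gadget $(\alpha,i)$ as follows.
\begin{itemize}
\item If $i\in I_\alpha$, then $c,x_1\in S(I)$, the gate $g_x$ is high, and the gates of the fan at $y_3$ are low. We call this the {\it $x$-state}.
\item If $i\notin I_\alpha$, then $c,y_1\in S(I)$, the gate $g_x$ is low, and the gates of the fan at $y_3$ are high. We call this the {\it $y$-state}.
\end{itemize}
For a regular set $S$, let $\Lambda_\alpha(S)$ be $2^D$ times the potential of the union of all gadgets at $z_\alpha$. This number does not depend on the fans at $z_{-1}$ and $z_1$.

Consider changing the gadget $(\alpha,i)$ from the $y$-state to the $x$-state. The gates of the fan at $y_3$ lose the potential $\delta+\eta_{\alpha,i}$ at $c$, while $g_x$ gains $\delta$ at $c$. Since $x_1$ and $y_1$ have the same distance from $z_\alpha$, the number $\Lambda_\alpha$ changes by
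$$-\eta_{\alpha,i}2^{d_i}=-(M_i+\alpha\sigma_i\theta).$$
The vertex $z_{-\alpha}$ has distance $D+d_i$ from $c$, and distance $D+d_i+m-6$ from $g_x$. Hence $\Lambda_{-\alpha}$ changes by
$$(8-2+64\delta-\delta-\eta_{\alpha,i})2^{-d_i}=M_i+O(2^{-3b}).$$
Therefore, $\Lambda_\alpha(S(I))-\Lambda_\alpha(S(\emptyset))=f_\alpha(I)-\alpha\tau\theta+o(\theta)$.

The dominant term of $\Lambda_\alpha(S(\emptyset))$ comes from the vertex $o_{m-5}$ of the gadget $(\alpha,m)$, that is, $\Lambda_\alpha(S(\emptyset))=-(1+o(1))2^{d_m+m-5}$. Hence
$$\textstyle\xi_\alpha:=-2^{-D}\left(\Lambda_\alpha(S(\emptyset))-\alpha\tau\theta-\frac12\theta\right)$$
satisfies $0<\xi_\alpha<2^{-b}$, and it is a multiple of $2^{-O(b)}$. We complete the construction by choosing $J_\alpha$ such that $\sum_{k\in J_\alpha}4\cdot2^{-k}=\xi_\alpha$. For $S=S(I)$, we obtain
\begin{eqnarray}
\varphi(z_\alpha)&=&-1+\xi_\alpha+2^{-D}\Lambda_\alpha(S)+O(2^{-2D})\label{ez1}\\
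&=&\textstyle-1+2^{-D}\left(f_\alpha(I)+\frac12\theta+o(\theta)\right).\label{ez2}
\end{eqnarray}

First, suppose that the instance has a solution, let $I$ satisfy $f_{-1}(I)=f_1(I)=0$, and let $S=S(I)$. We verify the condition of Lemma \ref{lemmapot}. It holds for all vertices in $S$ and their neighbors, which covers the legs, the sources and their neighbors, the low gates, and one of $x'$ and $y'$ in each gadget. For the other one of $x'$ and $y'$, it follows from Claim \ref{claimlocal}(c), because $6+\frac{14}{4}-8>0$. The remaining thin vertices are covered by Claim \ref{claimlocal}(a), Claim \ref{claimlocal}(b), and (\ref{ez2}). Hence $\gamma_e^*(T)\leq K$.

Conversely, let $S$ be a porous exponential dominating set of $T$ with $|S|\leq K$.

\begin{claim}\label{claimregular}
The set $S$ consists of one of the vertices $s$ and $\ell$ of every leg $ts\ell$, and of as many vertices of each cell as its quota. The vertex of $S$ in the cell of a gate is within distance $2$ of the gate, and the vertex of $S$ in the cell of a source is within distance $1$ of the source. Every switch $X$ satisfies
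\begin{equation}\label{eswitch}
\sum_{u\in S\cap X}4\cdot2^{-\dist_T(u,v)}\geq\frac32-o(1)\qquad\mbox{for $v\in\{x',y'\}$}.
\end{equation}
\end{claim}
{\it Proof of Claim \ref{claimregular}:} Call a leg $ts\ell$ {\it empty} if it does not meet $S$, and {\it shifted} if it meets $S$ in exactly $t$. Let $a$ and $a'$ be the numbers of empty and shifted legs, respectively. Mark one vertex of $S$ in every leg that is not empty, avoiding $t$ if possible, and mark as many vertices of $S$ in each cell as possible without exceeding its quota. Let $\Delta\leq2N$ be the sum of the quotas minus the number of marked vertices in cells, and let $U$ be the set of unmarked vertices of $S$. Since $|S|\leq K$, we have $|U|\leq a+\Delta$.

If we disregard $U$, then a shifted leg has potential $2\cdot2^{-\dist_T(t,v)}$ at a vertex $v$ outside of it, and every other leg has potential at most $0$ at such a vertex. So, to bound a potential from above, it suffices to account for the shifted legs, for $U$, and for the marked vertices in cells.

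Every leg $ts\ell$ contributes at least $2\cdot2^{-\dist_T(t,v)}$ to the sum in (\ref{eidentity}), even if it contains $v$. Hence, for every vertex $v$,
\begin{equation}\label{ekraft}
\sum_{{\rm legs}\ ts\ell}2^{-\dist_T(t,v)}\leq\frac32.
\end{equation}
For a leg $ts\ell$, let $\psi$ be the potential at $t$ of all vertices outside of the leg. We have $\varphi(\ell)=-\frac{11}{4}+\frac14\psi$ if the leg is empty, and $\varphi(\ell)=-\frac74+\frac14\psi$ if it is shifted. This implies $\psi\geq7$ and $\psi\geq3$, respectively.

Sum $\psi$ over all empty and shifted legs. By (\ref{ekraft}), each shifted leg contributes at most $2(\frac32-1)=1$ to the sum, and each vertex in $U$ contributes at most $6$. The marked vertices in cells contribute $O(N2^{-r})=o(1)$ to each summand. Thus
$$(7-o(1))a+(3-o(1))a'\leq a'+6(a+\Delta),$$
which implies $a+a'\leq7\Delta$ and $|U|\leq8\Delta$.

In particular, $a'+|U|=O(N)$. So, if $v$ is within distance $2$ of the center of a cell, then the vertices outside of this cell have potential at most $O(N2^{-r})=o(1)$ at $v$. Consequently, the vertices of $S$ in the cell have to contribute at least $1-o(1)$ at a gate, at least $\frac32-o(1)$ at a source, and, by (\ref{enegative}), at least $\frac32-o(1)$ at $x'$ and at $y'$. As $\dist_T(x',y')=4$, a single vertex cannot achieve the latter. Hence no cell contains fewer vertices of $S$ than its quota, that is, $\Delta=0$. It follows that $a=a'=|U|=0$, and the bounds just obtained give the remaining statements. $\Box$

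\medskip

\noindent Replacing $\ell$ by $s$ in a leg preserves porous exponential domination, so we may assume that $S$ is regular. By Claim \ref{claimregular}, every gate has $\beta(g)\leq14$, and $\beta(g)\leq6$ unless it is high. Furthermore, (\ref{ez1}) holds with ``$\leq$'' in place of ``$=$''.

Consider a gadget $(\alpha,i)$, and suppose that one of the two vertices of $S$ in its switch lies in the component of $T-c$ that contains $o_1$. This vertex contributes at most $\frac12$ to each of the two sums in (\ref{eswitch}). So the other vertex is within distance $2$ of both $x'$ and $y'$, which means that it is $c$. Again by (\ref{eswitch}), the first vertex is $o_1$. Now Claim \ref{claimlocal}(b) shows that no gate of this gadget is high. Since $6+\frac64-8<0$, Claim \ref{claimlocal}(c) gives the contradiction $\varphi(x')<-1$.

Hence the paths from the two vertices of $S$ in the switch to $z_\alpha$ both contain $c$. There are three cases.
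\begin{enumerate}[(i)]
\item The two vertices are $c$ and $x_1$. By Claim \ref{claimlocal}(b), no gate of the fan at $y_3$ is high. So the potential of the gadget at $z_{-1}$ and $z_1$ is at most that of the $x$-state.
\item The two vertices are $c$ and $y_1$. Similarly, the potential of the gadget at $z_{-1}$ and $z_1$ is at most that of the $y$-state.
\item Otherwise, the two vertices contribute at most $4+1$ at $c$, instead of $4+2$. The cells of the gates contribute $o(1)$ at $c$. So the gadget contributes at least $(1-o(1))2^{d_i}$ less to $\Lambda_\alpha$ than in the $y$-state.
\end{enumerate}
In none of the cases does the gadget contribute more to $\Lambda_\alpha$ than in the $y$-state. The gadgets on side $-\alpha$ have distance at least $D+b-r$ from $z_\alpha$, so their total contribution to $\Lambda_\alpha$ is $o(1)$ for every regular set. Therefore, if (iii) occurs on side $\alpha$, then $\Lambda_\alpha(S)\leq\Lambda_\alpha(S(\emptyset))-1$, and we obtain the contradiction
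$$\varphi(z_\alpha)\leq-1-(1-o(1))2^{-D}<-1.$$

So only (i) and (ii) occur. Let $I_\alpha$ be the set of those $i$ for which the gadget $(\alpha,i)$ is as in (i). For both sides, the potential at $z_\alpha$ with respect to $S(I)$ is at least that with respect to $S$, and hence at least $-1$. By (\ref{ez2}) and Lemma \ref{lemmaarith}, the instance has a solution. $\Box$

\medskip

\noindent We turn to the approximation scheme, and treat both versions simultaneously. From now on, $w_S$ denotes either $w_{(T,S)}$ or $w^*_{(T,S)}$, and ${\rm opt}$ denotes the corresponding parameter $\gamma_e(T)$ or $\gamma_e^*(T)$. The first step is dynamic programming with rounded numbers, in the spirit of the approximation schemes for knapsack problems \cite{ik}. It yields a set that is small enough, but may slightly violate the constraints.

\begin{lemma}\label{lemmadp}
Given a tree $T$ of order $n$ and $\delta=2^{-h}$ for a positive integer $h$, one can find, in time polynomial in $n$ and $1/\delta$, a set $S$ with $|S|\leq{\rm opt}$ and $w_S(v)\geq1-\delta$ for every vertex $v$.
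\end{lemma}
{\it Proof:} Root $T$. For a set $S$ and a vertex $v$, let $x(v)$ be the weight or porous weight of $v$ with respect to $T_v$ and $S\cap V(T_v)$. If $v\notin S$, then $x(v)$ is half the sum of $x$ over the children of $v$. If $v\in S$, then $x(v)=2$ in the non-porous version, while $x(v)$ is $2$ plus half this sum in the porous version.

The root $v$ satisfies $w_S(v)=x(v)$. A vertex $v$ with parent $u$ satisfies
$$\textstyle w_S(v)=x(v)+\frac12\left(w_S(u)-\frac12x(v)\right)=\frac12w_S(u)+\frac34x(v),$$
with two exceptions in the non-porous version: $w_S(v)=2$ if $v\in S$, and $w_S(v)=1+x(v)$ if $v\notin S$ and $u\in S$.

Let $\zeta=\frac{\delta}{4n}$. Define $\tilde x$ and $\tilde w$ by the same recursions, but round down to a multiple of $\zeta$ at every vertex. Induction from the leaves gives $0\leq x(v)-\tilde x(v)\leq\zeta n(T_v)$. Induction from the root then gives $0\leq w_S(v)-\tilde w(v)\leq2\zeta(n+1)\leq\delta$. Hence a smallest set $S$ with $\tilde w(v)\geq1-\delta$ for every $v$ has the desired properties.

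To find it, let the {\it state} of $v$ consist of $\tilde x(v)$, $\tilde w(v)$, and the information whether $v\in S$. The two numbers are multiples of $\zeta$ in $[0,2n]$, so there are $O((n/\zeta)^2)$ states. Assignments of states that obey the rounded recursions correspond bijectively to sets $S$. The recursions relate the state of $v$ to the states of its children only through a separate condition for each child, and through the sum of $\tilde x$ over the children.

We allow only states with $\tilde w\geq1-\delta$. For every vertex $v$ and each of its states, we compute bottom-up the minimum of $|S\cap V(T_v)|$ over all consistent assignments of states to $T_v$. We process the children one at a time, and store the best count for each of the polynomially many values of the partial sum of $\tilde x$. At the root, we select a best state with $\tilde w=\tilde x$. $\Box$

\medskip

\noindent The second step repairs the remaining violations. It rests on the observation from \cite{bor} that adding a vertex of weight at most $2$ to a set does no harm to the other vertices. The point is that few vertices have to be added.

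\medskip

\noindent {\it Proof of Theorem \ref{theoremptas}:} Let
$$k=\left\lceil\max\left\{\log_2(4n),12\left(1+\frac1\epsilon\right)\right\}\right\rceil\qquad\mbox{and}\qquad\delta=2^{-4k}.$$
Compute a set $S$ as in Lemma \ref{lemmadp}, which takes time $2^{O(1/\epsilon)}n^{O(1)}$. As long as some vertex has weight less than $1$ with respect to the current set, add such a vertex to the set. Let $A$ be the set of added vertices. All weights with respect to $S\cup A$ are at least $1$, and it remains to show that $|A|\leq\epsilon|S|$. Let $H=T-S$ in the non-porous version, and $H=T$ in the porous version.

Consider the addition of a vertex $u$ to the current set $S'$. In the porous version, the weight of every vertex $v$ increases by $2\cdot2^{-\dist_T(u,v)}$. In the non-porous version, only the vertices $v$ in the component of $T-S'$ that contains $u$ are affected. Such a vertex $v\neq u$ loses the weight that reached it through $u$, which is at most $w_{S'}(u)2^{-\dist_T(u,v)}$, and gains $2\cdot2^{-\dist_T(u,v)}$. So, in both versions, no weight decreases, and the weight of every affected vertex $v$ increases by at least $2^{-\dist_T(u,v)}$.

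It follows that distinct vertices of $A$ have distance more than $4k$ in $H$. Indeed, suppose that $u$ is added before $v$, and that $H$ contains a path of length at most $4k$ between them. The first addition of a vertex of this path increases the weight of $v$ by at least $\delta$, so $v$ is never added. Hence the balls $B_u$ of radius $2k$ in $H$ around the vertices $u\in A$ are disjoint.

Let $u\in A$. We have $1-\delta\leq w_S(u)<1$, so $w_S(u)$ is not a multiple of $2\delta$. Therefore, some vertex of $S$ contributes to $w_S(u)$ from a distance of more than $4k$. In particular, $H$ contains a path $P_u$ of order $k$ that starts in $u$.

Let $S_u$ be the set of vertices of $S$ with a neighbor in $B_u$ in the non-porous version, and let $S_u=S\cap B_u$ in the porous version. A vertex of $S\setminus S_u$ contributes at most $2^{-k}\leq\frac1{4n}$ to the weight $w_S$ of any vertex of $P_u$. Thus every vertex of $P_u$ receives at least $1-\delta-\frac14\geq\frac12$ from $S_u$. On the other hand, a single vertex contributes at most $2\big(1+2\sum_{j\geq1}2^{-j}\big)=6$ in total to the vertices of a path in a tree. Hence $|S_u|\geq\frac{k}{12}$.

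In the porous version, the sets $S_u$ are disjoint. In the non-porous version, contracting each ball $B_u$ to a single vertex turns $T$ into a tree, in which there are at most $|A|+|S|$ edges between the contracted vertices and $S$. In both versions, we obtain
$$\frac{k}{12}|A|\leq\sum_{u\in A}|S_u|\leq|A|+|S|.$$
By the choice of $k$, this implies $|A|\leq\epsilon|S|$, and so $|S\cup A|\leq(1+\epsilon)\,{\rm opt}$. $\Box$

\section{Open problems}\label{secopen}

Our results suggest several further questions.

The reductions use a long spine as well as deep pendant trees. Can $\gamma_e$ and $\gamma_e^*$ be computed in polynomial time for caterpillars? The trees in the proof of Theorem \ref{theoremnp} have order polynomial, but not linear, in $m$. Can the running time $2^{O(K)}n^{O(1)}$ in Corollary \ref{corollaryfpt} be improved to $2^{o(K)}n^{O(1)}$? Finally, by Theorem \ref{theorembor}, there is no approximation scheme for $\gamma_e$ on subcubic graphs unless ${\rm P}={\rm NP}$. Does Theorem \ref{theoremptas} extend to graphs of bounded treewidth, or to planar graphs?

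\end{document}
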